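\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amsfonts}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Si}{\operatorname{Si}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\begin{document}

\title{Integer-valued polynomials of critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that infinitely many integer-valued polynomials are bounded by $\varphi^n$ at every integer $n\ge0$, where $\varphi$ is the golden ratio. This is the endpoint case of a question of Dimitrov, for which Elkies and Speyer found the threshold. The threshold is also attained at every point of the critical curve of the two-sided problem studied by Kiro and Nishry. For the Gaussian integers we find the threshold and show that it is attained as well. The polynomials form a lattice whose covolume is expressed through orthogonal polynomials. The main step is a lower bound for the volume of a section of the cube, derived from the Meixner kernel and the Gaussian correlation inequality.
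\end{abstract}

\maketitle

\section{Introduction}

A real polynomial $P$ is {\it integer-valued} if $P(\Z)\subset\Z$, or equivalently, if it is an integer linear combination of the polynomials $\binom xk$, $k\ge0$. Given $A>1$ and $\tau>0$, we impose the {\it one-sided} growth condition
\begin{equation}\label{one}
|P(n)|\le \tau A^n,\qquad n\in\Z_+=\{0,1,2,\dots\},
\end{equation}
and we write $N_d(A;\tau)$ for the number of integer-valued polynomials of degree less than $d$ which satisfy it. Given also $B>1$, we define $N_d(A,B;\tau)$ in the same way from the {\it two-sided} condition
\begin{equation}\label{two}
|P(n)|\le \tau A^n,\qquad |P(-n)|\le \tau B^n,\qquad n\in\Z_+.
\end{equation}

Since $\binom nk\le 2^n$, condition \eqref{one} with $\tau=1$ has infinitely many solutions for $A=2$. Dimitrov \cite{Dim} asked whether this remains true for some $A<2$. Elkies and Speyer \cite{ES} showed that there are infinitely many solutions for $A>\varphi$ and finitely many for $A<\varphi$, where $\varphi=(1+\sqrt5)/2$. Kiro and Nishry \cite{KN} gave finer estimates for the number of solutions. They also studied the two-sided problem and described its threshold by the logarithmic capacity of an explicit planar set. To our knowledge, it has not been decided for either problem whether there are infinitely many solutions with $\tau=1$ at the threshold itself. The purpose of this paper is to show that there are.

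\subsection{Reduction to a lattice problem}
As in \cite{ES} and \cite{KN}, we begin with the geometry of numbers. Let $X=\Z_+$ in the one-sided case and $X=\Z$ in the two-sided case, and set
\begin{equation}\label{weight}
w(n)=A^{-2n}\quad (n\ge0),\qquad w(n)=B^{-2|n|}\quad(n<0).
\end{equation}
To a polynomial $P$ we attach the vector $u_P=\big(P(n)\sqrt{w(n)}\,\big)_{n\in X}\in\ell^2(X)$. The real polynomials of degree less than $d$ give a $d$-dimensional subspace $E_d$, and the integer-valued ones give a lattice in $E_d$. Let $h_k$ be the squared norm of the monic orthogonal polynomial of degree $k$ for the weight $w$. Orthogonalizing the basis $\binom xk$, we see that the covolume of the lattice is $\sqrt{D_d}$, where
\begin{equation}\label{Dd}
D_d=\prod_{k=0}^{d-1}g_k,\qquad g_k=\frac{h_k}{(k!)^2}\,.
\end{equation}

The growth condition says that $u_P\in\tau\mathcal B_d$, where $\mathcal B_d$ is a section of the cube:
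\begin{equation}\label{Bd}
\mathcal B_d=\{u\in E_d:\ |u(n)|\le1\ \text{for all } n\in X\},\qquad V_d=\vol\mathcal B_d.
\end{equation}
By averaging, some translate of $\frac\tau2\mathcal B_d$ contains at least $(\tau/2)^dV_d/\sqrt{D_d}$ lattice points. Subtracting one of them from all of them, we get the van der Corput form of Minkowski's theorem,
\begin{equation}\label{mink}
N_d\ge\frac{\tau^d\,V_d}{2^d\sqrt{D_d}}\,.
\end{equation}

Vaaler's theorem \cite{Vaa} gives $V_d\ge2^d$, and this is enough above the threshold. For $A=\varphi$, however, we will see that $D_d=\varphi^d$. Vaaler's bound then produces infinitely many solutions of \eqref{one} only for $\tau>\sqrt\varphi=1.27\ldots$. To reach $\tau=1$ we have to improve that bound by a factor of more than $\varphi^{d/2}$.

\subsection{The main results: the threshold is attained}
Our first theorem completes the answer to Dimitrov's question.

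\begin{theo}\label{main1}
For every $\tau\ge0.98$ there are constants $c,C>0$ such that for all large $d$,
\begin{equation}\label{mr1}
e^{cd}\le N_d(\varphi;\tau)\le e^{Cd}.
\end{equation}
Infinitely many integer-valued polynomials satisfy $|P(n)|\le A^n$ for all $n\in\Z_+$ if and only if $A\ge\varphi$.
\end{theo}

It rests on the following estimate, in which $\Si(x)=\int_0^x\frac{\sin y}y\,dy$.

\begin{theo}\label{main2}
In the one-sided case, for every $A>1$,
\begin{equation}\label{mr2}
\liminf_{d\to\infty}\frac1d\log V_d\ge\log2+S(A),\qquad
S(A)=\frac1\pi\sum_{k=1}^\infty\frac{\Si(k\pi/2)-\sin(k\pi/2)}{kA^k}\,.
\end{equation}
\end{theo}

For the two-sided problem we use the Jacobi theta functions $\vartheta_1,\vartheta_4$ with the nome $\mathfrak q=e^{-\pi^2/\log(AB)}$, normalized so that $\vartheta_1(z)=2\sum_{j\ge0}(-1)^j\mathfrak q^{(j+1/2)^2}\sin(2j+1)z$. Put
\begin{equation}\label{kappa}
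\kappa(A,B)=\frac{\pi\,\vartheta_1'(0)}{2\log(AB)\,\vartheta_1(\omega)}\,,\qquad \omega=\frac{\pi\log B}{\log(AB)}\,.
\end{equation}

\begin{theo}\label{main3}
Suppose that $\kappa(A,B)=1$. There is $\tau_0<1$ such that for every $\tau\ge\tau_0$, with some $c,C>0$ and for all large $d$,
\begin{equation}\label{mr3}
e^{cd}\le N_d(A,B;\tau)\le e^{Cd}.
\end{equation}
Infinitely many integer-valued polynomials satisfy \eqref{two} with $\tau=1$ if and only if $\kappa(A,B)\le1$.
\end{theo}

\begin{rem}
The statements strictly above and strictly below the threshold in Theorems \ref{main1} and \ref{main3} belong to \cite{ES} and \cite{KN}. We recall their short proofs for completeness. For $A=B$, the transformations of Landen and Jacobi give $\kappa(A,A)=\big(\sum_{k\ge0}A^{-(k+1/2)^2}\big)^2$, so the threshold is $A=2.19\ldots$.
\end{rem}

Over the Gaussian integers the natural bound is $e^{\alpha|z|^2}$. Let $\chi$ be the nontrivial Dirichlet character modulo $4$, and put
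\begin{equation}\label{alpha0}
\ell=\frac{L'(1,\chi)}{L(1,\chi)}\,,\qquad \alpha_0=\frac{e^\ell}2=0.639\ldots.
\end{equation}

\begin{theo}\label{main4}
Let $\alpha,\tau>0$. There are infinitely many $P\in\C[z]$ such that $P(\Z[i])\subset\Z[i]$ and
\begin{equation}\label{mr4}
|P(z)|\le\tau e^{\alpha|z|^2},\qquad z\in\Z[i],
\end{equation}
if and only if $\alpha\ge\alpha_0$.
\end{theo}

\begin{rem}
In Theorem \ref{main4} every $\tau>0$ is allowed at the threshold, because the zeros of $L(s,\chi)$ make the covolume oscillate. There is no such oscillation over $\Z$, and we do not determine the smallest admissible $\tau$ in Theorems \ref{main1} and \ref{main3}.
\end{rem}

\subsection{Outline of the paper}
Section \ref{opform} evaluates $D_d$, by the Meixner polynomials in the one-sided case and by the six-vertex model in the two-sided case. It also contains the upper bounds for $N_d$. Section \ref{kernel} describes the projection onto $E_d$ for large $d$, and Section \ref{gauss} collects the Gaussian inequalities that we need. These are combined in Section \ref{volume} to prove Theorem \ref{main2}. Theorems \ref{main1}, \ref{main3} and \ref{main4} are proved in Sections \ref{proof1}, \ref{proof3} and \ref{proof4}. The proofs of two auxiliary lemmas are deferred to Appendix \ref{app}.

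\section{Orthogonal polynomial formulas for $D_d$}\label{opform}

Let $K=K_d$ be the orthogonal projection of $\ell^2(X)$ onto $E_d$, with matrix entries $K(n,m)$. Its diagonal entries satisfy
\begin{equation}\label{rho}
\rho_n:=K(n,n)=\max_{\substack{\deg P<d\\ P\ne0}}\frac{P(n)^2w(n)}{\|u_P\|^2}\,,\qquad
\sum_mK(n,m)^2=\rho_n\le1,\qquad \sum_n\rho_n=d.
\end{equation}

\subsection{The one-sided weight}
Put $r=1/A$, and identify $\ell^2(\Z_+)$ with the Hardy space $H^2$ of the unit disk by $u\mapsto\sum u(n)z^n$. The functions
\begin{equation}\label{ek}
e_k(z)=\frac{\sqrt{1-r^2}}{1-rz}\,b(z)^k,\qquad b(z)=\frac{z-r}{1-rz}\,,
\end{equation}
are orthonormal, and $e_0,\dots,e_{d-1}$ span the orthogonal complement of $b^dH^2$. The polynomial $\binom xk$ corresponds to
\[
\frac{(rz)^k}{(1-rz)^{k+1}}=\frac{r^k}{(1-r^2)^{k+1/2}}\cdot\frac{\sqrt{1-r^2}}{1-rz}\,\big(b(z)+r\big)^k.
\]
Hence $e_0,\dots,e_{d-1}$ is a basis of $E_d$. The Taylor coefficients of $e_k$ are the values of the orthonormal Meixner polynomial of degree $k$ multiplied by $r^n$, and we write $e_k[n]$ for them. We also read off that
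\begin{equation}\label{D1}
g_k=A\,\kappa(A)^{2k+1},\qquad D_d=A^d\,\kappa(A)^{d^2},\qquad \kappa(A):=\frac A{A^2-1}\,.
\end{equation}
The function $\kappa(A)$ is decreasing, and $\kappa(\varphi)=1$.

Write $b(z)^d=\sum_j\beta_jz^j$, with $\beta_j=0$ for $j<0$. The projection onto $b^dH^2$ has the entries $\sum_{j\ge0}\beta_{n-j}\beta_{m-j}$. The same sum over all $j\in\Z$ equals $\delta_{nm}$, since $|b|=1$ on the unit circle. Therefore
\begin{equation}\label{Khankel}
K(n,m)=\sum_{j\ge1}\beta_{n+j}\beta_{m+j}.
\end{equation}

\subsection{The two-sided weight}
Put $A=e^{\gamma-t}$ and $B=e^{\gamma+t}$, so that $|t|<\gamma$ and $w(n)=e^{2tn-2\gamma|n|}$. This is the weight of the six-vertex model with domain wall boundary conditions in the antiferroelectric phase. By the Izergin--Korepin formula \cite{Ize}, in the form given by Zinn-Justin \cite{ZJ}, the partition function of that model on the $d\times d$ lattice is
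\[
Z_d=\big[2\sinh(\gamma-t)\sinh(\gamma+t)\big]^{d^2}D_d;
\]
see \cite[Section 1.2]{BL}. Bleher and Liechty \cite[Theorem 1.1]{BL} proved that $Z_d=C\vartheta_4(d\omega)F^{d^2}\big(1+O(d^{-1})\big)$, where $C>0$ and
\[
F=\frac{\pi\sinh(\gamma-t)\sinh(\gamma+t)\,\vartheta_1'(0)}{2\gamma\,\vartheta_1(\omega)}\,.
\]
On the real line $\vartheta_4$ lies between two positive constants. Thus, with constants depending only on $A$ and $B$,
\begin{equation}\label{D2}
D_d\asymp\kappa(A,B)^{d^2},\qquad g_k\asymp\kappa(A,B)^{2k}.
\end{equation}
In contrast to \eqref{D1}, there is no factor exponential in $d$.

\subsection{Upper bounds for $N_d$}
Here $\kappa$ stands for $\kappa(A)$ or $\kappa(A,B)$, according to the case.

\begin{prop}\label{upper}
There is an integer $R\ge1$ such that for all $d\ge1$,
\begin{equation}\label{tail}
\sum_{|n|>Rd}\rho_n\le\frac12\,.
\end{equation}
If $\kappa=1$, then $N_d\le e^{Cd}$ with some $C=C(\tau)$. If $\kappa>1$, then $N_d$ is bounded.
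\end{prop}

\begin{proof}
In the one-sided case, \eqref{Khankel} and Parseval's identity on the circle $|z|=\sqrt A$ give
\[
\rho_n=\sum_{j>n}\beta_j^2\le A^{-n}\sum_j\beta_j^2A^j\le A^{-n}\max_{|z|=\sqrt A}|b(z)|^{2d}.
\]
So the sum over $n>Rd$ is at most $1/4$ if $R$ is large. In the two-sided case, the extremal property in \eqref{rho} shows that for $n\ge0$ the number $\rho_n$ does not exceed its one-sided counterpart with the parameter $A$. After reflection, the same holds for $\rho_{-n}$ with the parameter $B$. This proves \eqref{tail}.

Let $u\in\tau\mathcal B_d$. As $u(n)^2\le\rho_n\|u\|^2$, we have $\|u\|^2\le(2Rd+1)\tau^2+\frac12\|u\|^2$, whence $\|u\|^2\le6R\tau^2d$. If $P=\sum_{k<d}m_k\binom xk$, then
\[
\|u_P\|^2=\sum_{k<d}g_k(m_k+y_k)^2,
\]
where $y_k$ is a linear function of $m_{k+1},\dots,m_{d-1}$. We sum $e^{-\|u_P\|^2}$ over the integers $m_0,m_1,\dots$ in this order, and obtain
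\[
N_d\le e^{6R\tau^2d}\prod_{k<d}\big(1+\sqrt{\pi/g_k}\,\big).
\]
If $\kappa=1$, the $g_k$ are bounded below, and so $N_d\le e^{Cd}$. A solution of degree exactly $k$ satisfies $g_k\le\|u_P\|^2\le6R\tau^2(k+1)$. If $\kappa>1$, this bounds the degree.
\end{proof}

\section{Asymptotics of the Meixner kernel}\label{kernel}

In this section the weight is one-sided. On the unit circle,
\[
\frac{zb'(z)}{b(z)}\bigg|_{z=e^{i\theta}}=\Pi(\theta):=\frac{1-r^2}{1-2r\cos\theta+r^2}=1+2\sum_{k\ge1}r^k\cos k\theta,
\]
and $\Pi$ is strictly decreasing on $[0,\pi]$. For $x\ge0$ define
\begin{equation}\label{density}
\rho(x)=\frac1\pi\,\big|\{\theta\in[0,\pi]:\Pi(\theta)>x\}\big|.
\end{equation}
This function is continuous and nonincreasing. It equals $1$ for $x\le\Pi(\pi)$ and $0$ for $x\ge\Pi(0)$, and $\rho(\Pi(\theta))=\theta/\pi$. Also $\int_0^\infty\rho\,dx=1$. It is the well-known limit density of the Meixner ensemble, see \cite{Joh}. We give a direct proof of the uniform statement that we need.

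\begin{prop}\label{local}
As $d\to\infty$, uniformly in $n\in\Z_+$,
\begin{equation}\label{loc1}
K(n,n)=\rho(n/d)+o(1),\qquad K(n,n+1)=\frac{\sin\pi\rho(n/d)}\pi+o(1),
\end{equation}
and
\begin{equation}\label{loc2}
\sum_m\Big(\frac{n-m}d\Big)^2K(n,m)^2=o(1).
\end{equation}
The sum of the left side of \eqref{loc2} over all $n$ equals $2\kappa(A)^2$.
\end{prop}

\begin{proof}
Let $\phi(z)=1$ or $\phi(z)=1-z$, and let $\nu_d$ be the measure which gives to the point $j/d$ the square of the $j$th Taylor coefficient of $\phi b^d$. For each fixed $k$, on the unit circle,
\[
\Big(\frac zd\frac{\partial}{\partial z}\Big)^k(\phi b^d)=\big(\Pi^k\phi+O(d^{-1})\big)b^d.
\]
By Parseval's identity, the $k$th moment of $\nu_d$ tends to $\frac1\pi\int_0^\pi\Pi(\theta)^k|\phi(e^{i\theta})|^2d\theta$. These are the moments of a compactly supported measure without atoms. Hence $\nu_d$ converges weakly to that measure, and uniformly in $x\ge0$,
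\[
\nu_d\big((x,\infty)\big)\to\frac1\pi\int_0^{\pi\rho(x)}|\phi(e^{i\theta})|^2d\theta.
\]
For $\phi=1$ this is the first formula in \eqref{loc1}, by \eqref{Khankel}. For $\phi=1-z$ it gives
\begin{align*}
K(n,n)+K(n+1,n+1)-2K(n,n+1)&=\sum_{j>n}(\beta_{j+1}-\beta_j)^2\\
&=2\rho(n/d)-\frac2\pi\sin\pi\rho(n/d)+o(1),
\end{align*}
and the second formula follows.

By \eqref{D1}, $\sqrt{h_d/h_{d-1}}=\kappa(A)d$, so the Christoffel--Darboux formula reads
\[
(n-m)K(n,m)=\kappa(A)\,d\,\big(e_d[n]e_{d-1}[m]-e_{d-1}[n]e_d[m]\big).
\]
Thus the left side of \eqref{loc2} is
\[
\kappa(A)^2\big(e_d[n]^2+e_{d-1}[n]^2\big)=\kappa(A)^2\big(K_{d+1}(n,n)-K_{d-1}(n,n)\big).
\]
This tends to zero uniformly by \eqref{loc1}, and its sum over $n$ is $2\kappa(A)^2$.
\end{proof}

Next we compress a slowly varying multiplier to $E_d$.

\begin{prop}\label{szego}
Let $q$ be a function on $[0,\infty)$ with values in $[q_1,q_2]\subset(0,\infty)$, which is continuous except for finitely many jumps and is constant for large $x$. Let $M$ be the operator of multiplication by $q(n/d)$. Then
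\begin{equation}\label{sz1}
\log\det\big(KMK|_{E_d}\big)=d\int_0^\infty\rho(x)\log q(x)\,dx+o(d).
\end{equation}
Moreover, uniformly in $n'\in\Z_+$ and for $n/d$ in a compact set containing no jump of $q$,
\begin{equation}\label{sz2}
(KM^{-1}K)(n,n')=\frac{K(n,n')}{q(n/d)}+o(1).
\end{equation}
\end{prop}

\begin{proof}
The squared Hilbert--Schmidt norm of the commutator $[K,M]$ is
\[
\sum_{n,m}K(n,m)^2\big(q(n/d)-q(m/d)\big)^2.
\]
Fix $\eta>0$. The pairs with $|n-m|>\eta d$ contribute $O(\eta^{-2})$, by the last statement of Proposition \ref{local}. The pairs with $n/d$ within $\eta$ of a jump contribute $O(\eta d+1)$. The remaining pairs contribute at most $d$ times the squared modulus of continuity of the pieces of $q$ at $\eta$. So $\|[K,M]\|_{\rm HS}=o(\sqrt d)$.

It follows that the operator
\[
KM^kK-(KM^{k-1}K)(KMK)=KM^{k-1}(1-K)[M,K]
\]
has trace norm $O(\sqrt d)\cdot o(\sqrt d)=o(d)$. By induction on $k$, and then by \eqref{loc1} and \eqref{tail},
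\[
\tr(KMK)^k=\sum_n\rho_n\,q(n/d)^k+o(d)=d\int_0^\infty\rho\,q^k\,dx+o(d).
\]
The spectrum of $KMK|_{E_d}$ lies in $[q_1,q_2]$. Approximating the logarithm on this interval by polynomials, we obtain \eqref{sz1}.

By the Cauchy--Schwarz inequality and \eqref{rho}, the square of the error in \eqref{sz2} is at most
\[
\sum_mK(n,m)^2\big(q(m/d)^{-1}-q(n/d)^{-1}\big)^2.
\]
This is $o(1)$ by \eqref{loc2} and the continuity of $q$.
\end{proof}

\section{Gaussian bounds for sections of the cube}\label{gauss}

We use two known inequalities. In both of them $\mathcal C$ and $\mathcal C'$ are closed convex sets symmetric about the origin, and $Y,Y'$ are centered Gaussian vectors in a finite-dimensional space.
\begin{enumerate}
\item {\bf Gaussian correlation inequality} (Royen \cite{Roy}, see also \cite{LM}):
\[
\Prob(Y\in\mathcal C\cap\mathcal C')\ge\Prob(Y\in\mathcal C)\,\Prob(Y\in\mathcal C').
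\]
\item {\bf Anderson's inequality} \cite{And}: if the covariance operator of $Y'$ is at most that of $Y$, then $\Prob(Y'\in\mathcal C)\ge\Prob(Y\in\mathcal C)$.
\end{enumerate}
For slabs, the first inequality is due to Khatri and \v Sid\'ak, and its use in volume estimates goes back to Gluskin \cite{Glu}. Below, $\xi$ is a standard normal variable.

The first lemma is the peakedness argument of Kanter \cite{Kan} and Vaaler \cite{Vaa}. The second is a discrete form of Rice's bound for level crossings. Both are proved in Appendix \ref{app}.

\begin{lem}\label{peak}
For each $n\in X$ let $f_n:\R\to[0,1]$ be even and log-concave, with $\int f_n\le2$. Then
\[
V_d\ge\int_{E_d}\prod_{n\in X}f_n\big(u(n)\big)\,du.
\]
\end{lem}

\begin{lem}\label{rice}
Let $Y_1,\dots,Y_m$ be centered and jointly Gaussian, with $0<\Var Y_i\le y^{-2}$ for some $y>0$. Let $\cos\theta_i$, with $0\le\theta_i\le\pi$, be the correlation of $Y_i$ and $Y_{i+1}$. Then
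\[
\Prob\big(\max_i|Y_i|>1\big)\le\Prob(|\xi|>y)+\frac{e^{-y^2/2}}\pi\sum_{i=1}^{m-1}\theta_i.
\]
\end{lem}

The following improvement of Vaaler's bound has a small constant, but it will suffice in the two-sided case.

\begin{prop}\label{gain}
There is an absolute constant $c_*>0$ such that
\begin{equation}\label{ga1}
V_d\ge2^d\exp\Big(c_*\sum_{n\in X}\min(\rho_n,1-\rho_n)\Big).
\end{equation}
\end{prop}

\begin{proof}
Define $H(s)=-\log\Prob(\sqrt s\,|\xi|\le2)$ for $0\le s\le1$. The derivative of $\Prob(\sqrt s\,|\xi|>2)$ is $\sqrt{2/\pi}\,s^{-3/2}e^{-2/s}$, which increases on $(0,1]$. Hence $H$ is strictly convex, and $H(0)=0$. The function $sH(1)-H(s)$ is strictly concave and vanishes at $0$ and $1$, so it is at least $c_*\min(s,1-s)$ for some $c_*>0$.

Choose $\sigma$ with $\sqrt{2\pi}\,\sigma=2e^{H(1)}$. The function $f(y)=e^{-y^2/(2\sigma^2)}\mathbf 1_{\{|y|\le2\sigma\}}$ then has integral $2$. Let $Y$ be a standard Gaussian vector in $E_d$, so that $\Var Y(n)=\rho_n$. Lemma \ref{peak} with $f_n=f$ and the correlation inequality give
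\[
V_d\ge(2\pi\sigma^2)^{d/2}\,\Prob\big(|Y(n)|\le2\ \text{for all }n\big)\ge2^d\exp\Big(dH(1)-\sum_nH(\rho_n)\Big).
\]
Since $d=\sum_n\rho_n$, this implies \eqref{ga1}.
\end{proof}

\section{Evaluation of the volume: proof of Theorem \ref{main2}}\label{volume}

Where $\rho$ is small, neighboring coordinates of a vector in $E_d$ are strongly correlated, and several faces of the cube act almost as one. We exploit this in the region $\rho\le\frac12$, and use Vaaler's comparison elsewhere.

Fix $0<\ep<\frac14$, and let $J$ be the compact interval $\{x:\ep\le\rho(x)\le\frac12\}$. For $s=0,1,2$ put
\[
q_s(x)=\begin{cases}4s\rho(x),&x\in J,\\ \pi/2,&x\notin J,\end{cases}
\]
and let $M_s$ be multiplication by $q_s(n/d)$. Define
\[
\mathcal C=\{u\in E_d:\ |u(n)|\le1\ \text{whenever } n/d\in J\},\qquad
I_s=\int_{\mathcal C}e^{-\langle M_su,u\rangle/2}\,du.
\]
Apply Lemma \ref{peak} with $f_n=\mathbf 1_{[-1,1]}$ for $n/d\in J$ and $f_n(y)=e^{-\pi y^2/4}$ for the other $n$. This gives $V_d\ge I_0$. As $q_1=(q_0+q_2)/2$, the Cauchy--Schwarz inequality gives $I_1^2\le I_0I_2$. Hence
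\begin{equation}\label{vo1}
V_d\ge I_1^2/I_2.
\end{equation}

For $s=1,2$, let $G_s=(2\pi)^{d/2}\det(KM_sK|_{E_d})^{-1/2}$ be the same integral as $I_s$ taken over all of $E_d$. By \eqref{sz1},
\begin{equation}\label{vo2}
\lim_{d\to\infty}\frac1d\log G_s=\log2\int_{[0,\infty)\setminus J}\rho\,dx+\frac12\int_J\rho\log\frac\pi{2s\rho}\,dx.
\end{equation}
Clearly $I_2\le G_2$. The ratio $I_1/G_1$ is the probability of $\mathcal C$ for the centered Gaussian vector with covariance $(KM_1K|_{E_d})^{-1}$. For $v\in E_d$,
\[
\big\langle(KM_1K|_{E_d})^{-1}v,v\big\rangle=\sup_{u\in E_d}\big(2\langle u,v\rangle-\langle M_1u,u\rangle\big)\le\langle M_1^{-1}v,v\rangle.
\]
Let $Y$ be the centered Gaussian vector in $E_d$ with covariance $KM_1^{-1}K$. By Anderson's inequality, $I_1\ge G_1\Prob(Y\in\mathcal C)$, and therefore
\begin{equation}\label{vo3}
V_d\ge\frac{G_1^2}{G_2}\,\Prob(Y\in\mathcal C)^2.
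\end{equation}

\begin{prop}\label{blocks}
We have
\begin{equation}\label{vo4}
\liminf_{d\to\infty}\frac1d\log\Prob(Y\in\mathcal C)\ge-\frac14\log\frac\pi2\int_J\rho\,dx.
\end{equation}
\end{prop}

\begin{proof}
Let $J'$ be a compact interval in the interior of $J$. By \eqref{loc1} and \eqref{sz2}, uniformly for $x=n/d\in J'$, the variance of $Y(n)$ is $\frac14+o(1)$, and the correlation of $Y(n)$ and $Y(n+1)$ is
\[
\cos\theta_n=\frac{\sin\pi\rho(x)}{\pi\rho(x)}+o(1).
\]
The function $\cos\sqrt v$ is convex for $0\le v\le\pi^2$. By Jensen's inequality, for $0<y\le\pi$,
\[
\frac{\sin y}y=\int_0^1\cos(vy)\,dv\ge\cos\frac y{\sqrt3}\,.
\]
Thus $\theta_n\le\pi\rho(x)/\sqrt3+o(1)$.

Divide the indices with $n/d\in J'$ into blocks of consecutive integers, so that the mass $\mu=\sum\rho(n/d)$ of each block lies in $[3,4]$. This can be done with at most $3/\ep$ indices left over, because $\ep\le\rho\le\frac12$ on $J$. Each block has at most $4/\ep$ indices. Apply Lemma \ref{rice} with $y=2-o(1)$. The probability that $|Y(n)|\le1$ throughout a given block is at least
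\[
1-\Prob(|\xi|>2)-\frac{e^{-2}}{\sqrt3}\,\mu-o(1),
\]
where the error is uniform over the blocks. Here $\Prob(|\xi|>2)=0.0455\ldots$ and $e^{-2}/\sqrt3=0.0781\ldots$. So for large $d$ this probability is at least $0.954-0.079\mu$. Now
\begin{equation}\label{vo5}
0.954-0.079\mu\ge(2/\pi)^{\mu/4},\qquad 3\le\mu\le4.
\end{equation}
Indeed, the right side is convex. At $\mu=3$ the two sides are $0.717$ and $0.712\ldots$, and at $\mu=4$ they are $0.638$ and $0.636\ldots$.

There remain $|J\setminus J'|\,d+O(1)$ indices with $n/d\in J$. For each of them $\Var Y(n)\le1/(4\ep)$, since $q_1\ge4\ep$. Hence $\Prob(|Y(n)|\le1)\ge p_\ep$, where $p_\ep>0$ depends only on $\ep$. We apply the correlation inequality to all the blocks and all the remaining indices, and find that the left side of \eqref{vo4} is at least
\[
-\frac14\log\frac\pi2\int_{J'}\rho\,dx+|J\setminus J'|\log p_\ep.
\]
It remains to let $J'$ increase to $J$.
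\end{proof}

We substitute \eqref{vo2} and \eqref{vo4} into \eqref{vo3}. Outside $J$ the coefficient of $\rho\,dx$ is $\log2$. On $J$ it is
\[
\log\frac\pi{2\rho}-\frac12\log\frac\pi{4\rho}-\frac12\log\frac\pi2=\log2+\frac12\log\frac1{2\rho}\,.
\]
Letting $\ep\to0$ and using $\int\rho\,dx=1$, we arrive at
\begin{equation}\label{vo6}
\liminf_{d\to\infty}\frac1d\log V_d\ge\log2+\frac12\int_{\{0<\rho\le1/2\}}\rho\log\frac1{2\rho}\,dx.
\end{equation}

To evaluate the last term, substitute $x=\Pi(\theta)$, $\rho=\theta/\pi$, and integrate by parts. The boundary terms vanish, and the result is
\[
\frac1{2\pi}\int_0^{\pi/2}\Big(\log\frac\pi{2\theta}-1\Big)\Pi(\theta)\,d\theta.
\]
The function $\log\frac\pi{2\theta}-1$ has integral zero over $[0,\pi/2]$. For $k\ge1$, another integration by parts gives
\[
\int_0^{\pi/2}\Big(\log\frac\pi{2\theta}-1\Big)\cos k\theta\,d\theta=\frac{\Si(k\pi/2)-\sin(k\pi/2)}k\,.
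\]
Inserting the Fourier series of $\Pi$, we see that the last term in \eqref{vo6} equals $S(A)$. Theorem \ref{main2} is proved.

\section{Proof of Theorem \ref{main1}}\label{proof1}

All terms of the series \eqref{mr2} are positive, because $\Si(x)>1$ for $x\ge\pi/2$. For $k=1,2,3,4$, the values $\Si(k\pi/2)$ exceed $1.370$, $1.851$, $1.608$, $1.418$, and the values $\varphi^{-k}/k$ exceed $0.618$, $0.1909$, $0.0786$, $0.0364$. Keeping these four terms, we get
\[
\pi S(\varphi)>0.618\cdot0.370+0.1909\cdot1.851+0.0786\cdot2.608+0.0364\cdot1.418>0.838,
\]
so that $S(\varphi)>0.266$. On the other hand, $D_d=\varphi^d$ by \eqref{D1}, and $\frac12\log\varphi<0.241$. By \eqref{mink} and Theorem \ref{main2},
\begin{equation}\label{pr1}
\liminf_{d\to\infty}\frac1d\log N_d(\varphi;\tau)\ge\log\tau+S(\varphi)-\frac12\log\varphi>\log\tau+0.025.
\end{equation}
The right side is positive for $\tau\ge0.98$. This is the lower bound in \eqref{mr1}, and the upper bound is contained in Proposition \ref{upper}.

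Taking $\tau=1$, we obtain infinitely many solutions for $A=\varphi$, and hence for every $A\ge\varphi$. For $A<\varphi$ we have $\kappa(A)>1$, and there are finitely many by Proposition \ref{upper}.

\section{Proof of Theorem \ref{main3}}\label{proof3}

In this section the weight is two-sided. In view of Proposition \ref{gain}, we need to show that $K$ is far from a coordinate projection. We deduce this from the size of $D_d$, without any asymptotics for the kernel.

\begin{prop}\label{band}
If $\kappa(A,B)=1$, then there is $\delta>0$ such that for all large $d$,
\begin{equation}\label{ba1}
\sum_{n\in\Z}\min(\rho_n,1-\rho_n)\ge\delta d.
\end{equation}
\end{prop}

\begin{proof}
Let $\tilde P(x)=P(x+1)$. Since $w(m-1)\le A^2w(m)$ for all $m$, we have $\|u_{\tilde P}\|^2\le A^2\|u_P\|^2$. For $n\ge0$ we also have $\tilde P(n)^2w(n)=A^2P(n+1)^2w(n+1)$. By \eqref{rho}, $\rho_n\ge\rho_{n+1}$ for $n\ge0$. In the same way $\rho_{-n}\ge\rho_{-n-1}$ for $n\ge0$. Therefore $U=\{n:\rho_n>\frac12\}$ is an interval of integers, possibly empty.

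Consider the orthogonal polynomial ensemble, that is, the probability measure on $d$-element sets $\mathcal S=\{s_1<\dots<s_d\}\subset\Z$ given by
\begin{equation}\label{ba2}
\Prob(\mathcal S)=\frac1{D_d}\prod_{i<j}\Big(\frac{s_j-s_i}{j-i}\Big)^2\prod_{i=1}^dw(s_i).
\end{equation}
The Cauchy--Binet formula shows that its total mass is $1$ and that $\Prob(n\in\mathcal S)=\rho_n$. Thus the left side of \eqref{ba1} is the expected size of the symmetric difference $\mathcal S\triangle U$.

Suppose that \eqref{ba1} fails for some $\delta$ and $d$. Let $\mathcal F$ be the family of sets $\mathcal S\subset[-Rd,Rd]$ with $|\mathcal S\triangle U|\le4\delta d$. By Markov's inequality and \eqref{tail}, $\Prob(\mathcal F)\ge\frac14$.

Let $\mathcal S\in\mathcal F$. If both $s_i$ and $s_j$ lie in $U$, then $s_j-s_i\le j-i+4\delta d$. Every other pair involves one of at most $4\delta d$ indices, and for it $s_j-s_i\le2Rd$. Hence
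\[
\sum_{i<j}\log\frac{s_j-s_i}{j-i}\le d\sum_{k=1}^d\log\Big(1+\frac{4\delta d}k\Big)+8\delta d\sum_{k=1}^d\log\frac{2Rd}k\le\eta(\delta)\,d^2,
\]
where
\[
\eta(\delta)=\int_0^1\log\Big(1+\frac{4\delta}x\Big)dx+8\delta\big(1+\log2R\big).
\]
Put $a=\log\min(A,B)>0$. Any $d$ distinct integers satisfy $\sum|s_i|\ge(d^2-1)/4$, so $\prod w(s_i)\le e^{-a(d^2-1)/2}$. The family $\mathcal F$ has at most $2^{2Rd+1}$ members. Summing \eqref{ba2} over $\mathcal F$, we obtain
\[
D_d\le4\cdot2^{2Rd+1}\exp\Big(2\eta(\delta)d^2-\frac a2(d^2-1)\Big).
\]
Since $\eta(\delta)\to0$ as $\delta\to0$, we can fix $\delta$ with $\eta(\delta)<a/8$. The right side then tends to zero as $d\to\infty$, whereas $D_d\asymp1$ by \eqref{D2}. So with this $\delta$, inequality \eqref{ba1} fails for only finitely many $d$.
\end{proof}

If $\kappa(A,B)=1$, then \eqref{mink}, \eqref{D2}, \eqref{ga1} and \eqref{ba1} give
\[
N_d(A,B;\tau)\ge{\rm const}\cdot\big(\tau e^{c_*\delta}\big)^d
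\]
for large $d$. This is the lower bound in \eqref{mr3}, with $\tau_0=e^{-c_*\delta/2}$. If $\kappa(A,B)<1$, then $D_d\to0$ and $V_d\ge2^d$, so that $N_d(A,B;1)\to\infty$ by \eqref{mink}. The upper bound in \eqref{mr3} and the case $\kappa(A,B)>1$ are covered by Proposition \ref{upper}. Theorem \ref{main3} is proved.

\section{The Gaussian integers: proof of Theorem \ref{main4}}\label{proof4}

Here the Meixner polynomials are replaced by the monomials, which are orthogonal for the Fock norm
\[
\|P\|_\alpha^2=\frac{2\alpha}\pi\int_\C|P(z)|^2e^{-2\alpha|z|^2}d^2z,\qquad \|z^k\|_\alpha^2=\frac{k!}{(2\alpha)^k}\,.
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{fo1}
|P(z)|\le\|P\|_\alpha\,e^{\alpha|z|^2},\qquad z\in\C.
\end{equation}
Conversely, by the sampling theorem of Seip and Wallst\'en \cite{SW}, for each $0<\alpha<\pi/2$ there is a constant $C_\alpha$ such that for all polynomials $P$,
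\begin{equation}\label{fo2}
\|P\|_\alpha^2\le C_\alpha\sum_{z\in\Z[i]}|P(z)|^2e^{-2\alpha|z|^2}.
\end{equation}

\subsection{The covolume}
By a theorem of P\'olya (see \cite[Chapter II]{CC}), the polynomials which map $\Z[i]$ into itself have a $\Z[i]$-basis $P_0,P_1,\dots$, where $\deg P_k=k$ and the leading coefficient of $P_k$ has squared modulus $1/\mathcal N_k$, with
\[
\log\mathcal N_k=\sum_{\mathfrak p}\sum_{j\ge1}\Big\lfloor\frac k{(N\mathfrak p)^j}\Big\rfloor\log N\mathfrak p.
\]
The outer sum is over the nonzero prime ideals of $\Z[i]$. Let $\Lambda$ be the von Mangoldt function. Since $\zeta_{\mathbb Q(i)}(s)=\zeta(s)L(s,\chi)$,
\[
\log\mathcal N_k=\sum_{m\ge1}\big(1+\chi(m)\big)\Lambda(m)\Big\lfloor\frac km\Big\rfloor=\log k!+\sum_{n\le k}a_n,\qquad a_n=\sum_{m\mid n}\chi(m)\Lambda(m).
\]
The squared distance from $P_k$ to the polynomials of lower degree is $g_k(\alpha)=k!/\big((2\alpha)^k\mathcal N_k\big)$. By \eqref{alpha0},
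\begin{equation}\label{fo3}
\log g_k(\alpha)=k\log\frac{\alpha_0}\alpha-\sum_{n\le k}(a_n+\ell).
\end{equation}
The lattice of such polynomials of degree less than $d$ has real rank $2d$ and covolume $\prod_{k<d}g_k(\alpha)$.

\subsection{Below the threshold}
By the prime number theorem modulo $4$, $\sum_{m\le x}\chi(m)\Lambda(m)=o(x)$ and $\sum_m\chi(m)\Lambda(m)/m=-\ell$. Since also $\sum_{m\le x}\Lambda(m)=O(x)$, Axer's theorem \cite[Section 8.1]{MV} gives $\sum_{m\le k}\chi(m)\Lambda(m)\{k/m\}=o(k)$. Therefore
\begin{equation}\label{fo4}
\sum_{n\le k}(a_n+\ell)=o(k).
\end{equation}
This is a case of Lamoureux's Stirling formula for number fields \cite{Lam}.

Let $\alpha<\alpha'<\alpha_0$, and note that $\alpha'<\pi/2$. By \eqref{fo2}, the norms $\|P\|_{\alpha'}$ of all solutions of \eqref{mr4} are bounded by one constant. A solution of degree $k$ has $\|P\|_{\alpha'}^2\ge g_k(\alpha')$, and $g_k(\alpha')\to\infty$ by \eqref{fo3} and \eqref{fo4}. So the degrees are bounded, and there are finitely many solutions.

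\subsection{At the threshold}
It remains to treat $\alpha=\alpha_0$. By \eqref{fo3}, the covolume is $e^{-T(d)}$, where
\[
T(x)=\sum_{n\le x}(x-n)(a_n+\ell).
\]
By \eqref{fo1}, every lattice point in the ball $\|P\|_{\alpha_0}\le\tau$ satisfies \eqref{mr4}. This ball has volume $(\pi\tau^2)^d/d!$. As in \eqref{mink}, the number of solutions is at least
\begin{equation}\label{fo5}
\frac{(\pi\tau^2)^d}{4^d\,d!}\,e^{T(d)}=\exp\big(T(d)-O(d\log d)\big).
\end{equation}
It is thus enough to prove that $T(d)>d^{5/4}$ for infinitely many integers $d$.

Suppose not. As $T$ is linear between consecutive integers, $T(x)\le2x^{5/4}$ for all large real $x$. For $\operatorname{Re}s>1$,
\begin{equation}\label{fo6}
\int_1^\infty\big(2x^{5/4}-T(x)\big)x^{-s-2}\,dx=\frac2{s-\frac14}-\frac{\zeta(s)}{s(s+1)}\Big(\ell-\frac{L'(s,\chi)}{L(s,\chi)}\Big).
\end{equation}
The right side has no singularity on the real half-line $s>\frac14$. Indeed, $L(s,\chi)>0$ there, and the pole of $\zeta$ at $s=1$ is cancelled by the choice of $\ell$. Landau's lemma \cite[Lemma 15.1]{MV} says that such an integral, with an eventually nonnegative integrand, is singular at the real point of its line of convergence. Hence the right side of \eqref{fo6} is analytic for $\operatorname{Re}s>\frac14$.

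But $L(s,\chi)$ vanishes at $s=\frac12+6.02\ldots i$, while $\zeta(s)$ has no zeros with $0<\operatorname{Im}s<14$. So \eqref{fo6} has a pole at this point. This contradiction proves Theorem \ref{main4}.

\appendix

\section{Proofs of Lemmas \ref{peak} and \ref{rice}}\label{app}

\begin{proof}[Proof of Lemma \ref{peak}]
Let $\Omega\subset E_d$ be a ball centered at the origin. We start from
\[
\int_\Omega\prod_{n\in X}\mathbf 1_{[-1,1]}\big(u(n)\big)\,du\le V_d,
\]
enumerate $X$, and replace the indicators by the functions $f_n$ one at a time. We claim that no step increases the integral.

If $u(n)=0$ on $E_d$, this is clear. Otherwise, let $F$ be the product of $\mathbf 1_\Omega$ and all the factors other than the $n$th. It is even and log-concave. By Pr\'ekopa's theorem on marginals, the image of $F\,du$ under $u\mapsto u(n)$ has an even log-concave density $\psi$, which is therefore nonincreasing on $[0,\infty)$. The function $\mathbf 1_{[-1,1]}-f_n$ is nonnegative on $[-1,1]$ and nonpositive elsewhere. Hence
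\[
\int\big(\mathbf 1_{[-1,1]}-f_n\big)\psi\ge\psi(1)\int\big(\mathbf 1_{[-1,1]}-f_n\big)\ge0,
\]
which proves the claim.

For every $u\in E_d$ we have $u(n)\to0$ as $|n|\to\infty$. So the successive integrands converge pointwise to $\prod_nf_n(u(n))$. We apply Fatou's lemma and let $\Omega$ increase to $E_d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rice}]
Put $\xi_i=Y_i/\sqrt{\Var Y_i}$. If $\max|Y_i|>1$, then $\max|\xi_i|>y$. In that case either $|\xi_1|>y$, or for some $i$ one of the two events $\xi_i\le y<\xi_{i+1}$ and $-\xi_i\le y<-\xi_{i+1}$ occurs. These two events have the same probability.

The pair $(\xi_i,\xi_{i+1})$ is distributed as $\big(W\cos\Phi,\,W\cos(\Phi-\theta_i)\big)$, where $\Phi$ is uniform on the circle, $W\ge0$ is independent of $\Phi$, and $\Prob(W>y)=e^{-y^2/2}$. For fixed $W>y$, the conditions $\xi_i>y$ and $\xi_{i+1}>y$ define two arcs which differ by a rotation through $\theta_i$. The part of the second arc outside the first has length at most $\theta_i$. Thus
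\[
\Prob(\xi_i\le y<\xi_{i+1})\le\frac{\theta_i}{2\pi}\,e^{-y^2/2},
\]
and we sum over $i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} T.~W. Anderson. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. {\em Proc. Amer. Math. Soc.}, 6:170--176, 1955.

\bibitem{BL} P. Bleher and K. Liechty. Exact solution of the six-vertex model with domain wall boundary conditions: antiferroelectric phase. {\em Comm. Pure Appl. Math.}, 63:779--829, 2010. Numbering as in arXiv:0904.3088.

\bibitem{CC} P.-J. Cahen and J.-L. Chabert. {\em Integer-valued polynomials}. Mathematical Surveys and Monographs 48, American Mathematical Society, 1997.

\bibitem{Dim} V. Dimitrov. Are there infinitely many integer-valued polynomials dominated by $1.9^n$ on all of $\mathbb N$? Question on MathOverflow, 2013.

\bibitem{ES} N. Elkies and D. Speyer. Answers to \cite{Dim}, MathOverflow.

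\bibitem{Glu} E.~D. Gluskin. Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces. {\em Math. USSR-Sb.}, 64:85--96, 1989.

\bibitem{Ize} A.~G. Izergin. Partition function of a six-vertex model in a finite volume. {\em Dokl. Akad. Nauk SSSR}, 297:331--333, 1987.

\bibitem{Joh} K. Johansson. Shape fluctuations and random matrices. {\em Comm. Math. Phys.}, 209:437--476, 2000.

\bibitem{Kan} M. Kanter. Unimodality and dominance for symmetric random vectors. {\em Trans. Amer. Math. Soc.}, 229:65--85, 1977.

\bibitem{KN} A. Kiro and A. Nishry. Integer-valued polynomials satisfying growth constraints. arXiv:2508.17335, 2025.

\bibitem{Lam} M. Lamoureux. {\em Stirling's formula in number fields}. Ph.D. thesis, University of Connecticut, 2014.

\bibitem{LM} R. Lata{\l}a and D. Matlak. Royen's proof of the Gaussian correlation inequality. In {\em Geometric aspects of functional analysis}, Lecture Notes in Math. 2169, pages 265--275. Springer, 2017.

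\bibitem{MV} H.~L. Montgomery and R.~C. Vaughan. {\em Multiplicative number theory I. Classical theory}. Cambridge University Press, 2007.

\bibitem{Roy} T. Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. {\em Far East J. Theor. Stat.}, 48:139--145, 2014.

\bibitem{SW} K. Seip and R. Wallst\'en. Density theorems for sampling and interpolation in the Bargmann--Fock space II. {\em J. Reine Angew. Math.}, 429:107--113, 1992.

\bibitem{Vaa} J.~D. Vaaler. A geometric inequality with applications to linear forms. {\em Pacific J. Math.}, 83:543--553, 1979.

\bibitem{ZJ} P. Zinn-Justin. Six-vertex model with domain wall boundary conditions and one-matrix model. {\em Phys. Rev. E}, 62:3411--3418, 2000.

\end{thebibliography}

\end{document}
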